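\documentclass{amsart}
\usepackage{amssymb, amsmath, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{{\uparrow}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The indecomposable $PD_3$-complexes with virtually free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the virtually free groups which are fundamental groups of
orientable $PD_3$-complexes, and all the homotopy types with each
indecomposable such group. In particular, there are finite
$PD_3$-complexes with group $SL(2,3)*_{Z/6Z}(D_{10}\times Z/3Z)$,
which answers a question of Hillman.
\end{abstract}

\keywords{Indecomposable, Poincar\'e duality, $PD_3$-complex, virtually free}

\maketitle

In \cite{Hi04} Hillman constructed two finite $PD_3$-complexes with group
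$S_3*_{Z/2Z}S_3$, and proved that there are no other homotopy types with this
group. Every orientable $PD_3$-complex is a connected sum of indecomposable
ones \cite{Tu90}, each of which is aspherical or has virtually free group
\cite{Cr00}, and so one would like such a result for all indecomposable
virtually free groups. The closest approach is \cite{Hi12}. There it is shown
that any such group which occurs, other than $\Z$, is the group of a tree of
finite groups of cohomological period dividing 4, with all edge groups $Z/2Z$,
except perhaps for one edge group $Z/6Z$. The groups with no exceptional edge
are determined, and each is realized by some $PD_3$-complex. Whether $Z/6Z$ can
occur is left open there, and is asked again in \cite[\S4]{Hi16}.

Here we complete the classification, both of the groups and of the complexes.
In \S1 we show that a virtually free group $\pi$ is the group of an orientable
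$PD_3$-complex if and only if its finite subgroups have period dividing 4 and
its subgroups of prime order have finite normalizers, and we determine which
elements of $H_3(\pi;\Z)$ come from fundamental classes. In \S2 we list the
indecomposable groups. The edge group $Z/6Z$ does occur, for instance in
\[
E_m=SL(2,3)*_{Z/6Z}(D_{2m}\times Z/3Z),\qquad m>1,\quad (m,6)=1.
\]
In \S3 we enumerate the homotopy types for every group on the list. There are
eight with group $E_5$, and $\lfloor n/2\rfloor+1$ with group the amalgam of $n$
copies of $S_3$ over $Z/2Z$. (The case $n=2$ is that of \cite{Hi04}.) When all
the vertex groups are dihedral we obtain every homotopy type by attaching an
explicit 3-cell to a fixed 2-complex. In \S4 we reduce the finiteness of these
complexes to the case of finite groups, and show that each of the new groups
is realized by a finite complex.

The method is to apply Turaev's criterion one prime at a time, using Brown's
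description of the cohomology of a group of $p$-rank one in terms of
normalizers.

\section{A criterion for virtually free groups}

As in \cite{Wa67}, $PD_3$-complexes are connected and finitely dominated. We
call one {\it finite} if it has the homotopy type of a finite complex.
Virtually free groups are finitely generated, and may be finite. Homology has
integer coefficients, and $A_{(p)}$ is the $p$-primary part of a torsion abelian
group $A$. If $X$ is an oriented $PD_3$-complex with group $G$ then
$\mu(X)\in H_3(G)$ is the image of its fundamental class. We say that such
elements of $H_3(G)$ are {\it realized}.

Let $G$ be finitely presentable, let $\Gamma=\Z[G]$, with involution
$\bar g=g^{-1}$ and augmentation $\varepsilon$, and let
$I(G)=\mathrm{Ker}(\varepsilon)$. If $M$ and $N$ are left $\Gamma$-modules then
$[M,N]$ is the group of homomorphisms modulo those which factor through
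projective modules. These groups are the morphism groups of the {\it stable
category}, and a homomorphism is an {\it equivalence} if it is invertible there.
Let $M^*=Hom_\Gamma(M,\Gamma)$, made into a left module by the involution. If
$F_1\to F_0$ is a finite free presentation for $M$ let
$M^{tr}=\mathrm{Coker}(F_0^*\to F_1^*)$. Lifting a homomorphism $h:M\to N$ to
the presentations and dualizing gives $h^{tr}:N^{tr}\to M^{tr}$. This defines an
additive contravariant functor on the stable category of finitely presented
modules \cite{AB69}.

Let $C_*$ be a free resolution of $\Z$, with $C_0=\Gamma$ and $C_1$, $C_2$
finitely generated, and let $J(G)=I(G)^{tr}=\mathrm{Coker}(C_1^*\to C_2^*)$.
Turaev's homomorphism $\nu:H_3(G)\to[J(G),I(G)]$ is given by
\[
\nu(\mu)(\phi)=\overline{\phi(\partial z)},\qquad\phi\in C_2^*,
\]
where $z\in C_3$ and $1\otimes z$ represents $\mu$. We shall use the following
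known results.

\begin{enumerate}[(A)]
\item Oriented $PD_3$-complexes $X$ and $Y$ are orientably homotopy equivalent
if and only if some isomorphism of their groups carries $\mu(X)$ to $\mu(Y)$
\cite{He77,Tu90}.

\item A class $\mu$ is realized if and only if $\nu(\mu)$ is an equivalence
\cite{Tu90}. The proof is constructive: if $L$ is a finite presentation complex
for $G$ and $\psi\in I(G)C_2(\widetilde L)$ is a cycle such that
$\phi\mapsto\overline{\phi(\psi)}$ is an isomorphism $J(G)\to I(G)$ then
$L\cup_\psi e^3$ is an orientable $PD_3$-complex. (See also \cite[\S4]{BBH18}.)

\item If $G$ is finite of period dividing 4 then $H_3(G)$ and $H^4(G;\Z)$ are
cyclic of order $|G|$. The realized classes are the generators of $H_3(G)$, and
each generator of $H^4(G;\Z)$ is the first $k$-invariant of a $PD_3$-complex
with group $G$ \cite{Sw60,Wa67}.

\item In the group of an orientable $PD_3$-complex, subgroups of prime order
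have finite normalizers \cite[Theorem 17]{Cr00}. If the group is virtually free
it has no subgroup $(Z/pZ)^2$, for any prime $p$ \cite[\S4]{Hi12}.
\end{enumerate}

Let $i:U\to G$ be the inclusion of a finitely presentable subgroup. We write
$M\up=\Gamma\otimes_{\Z[U]}M$, and $\alpha_U:I(U)\up\to I(G)$ for the natural
map. Induction commutes with transposition. There is a chain map $f$ from the
induced resolution for $U$ to the resolution for $G$ with $f_0=id_\Gamma$, and
$f_2^*$ induces $\alpha_U^{tr}$. Since
$\phi(\partial f_3z)=(f_2^*\phi)(\partial z)$, we have
\begin{equation}\label{nat}
\nu(i_*\mu)=\alpha_U\circ\nu(\mu)\up\circ\alpha_U^{tr},
\qquad\mu\in H_3(U).
\end{equation}

Now let $\pi$ be virtually free. Then $H^q(\pi;F)=0$ for all free modules $F$
and all $q\geq2$. If $0\to M'\to F\to M\to0$ is exact then a map to $M$ factors
through a projective module if and only if it lifts to $F$, and so
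\begin{equation}\label{rep}
[I(\pi),M]\cong Ext^1_{\Z[\pi]}(I(\pi),M')\cong H^2(\pi;M').
\end{equation}
This group is annihilated by the index of any free subgroup of finite index.
Hence the identity map of $I(\pi)$ has finite additive order in the stable
category. This property is preserved by transposition, induction and finite
direct sums. On the modules with this property the stable category splits into
primary parts, by the Chinese Remainder Theorem. A map between such modules is a
{\it $p$-equivalence} if it is invertible in the $p$-primary part. Thus it is an
equivalence if and only if it is a $p$-equivalence for all primes $p$.
Transposition and induction preserve $p$-equivalences.

The first assertion of the next lemma is a case of Brown's formula for Farrell
cohomology \cite[\S X.7]{Br82}. We include the short proof.

\begin{lemma}\label{local}
Let $\pi$ be a virtually free group with no subgroup $(Z/pZ)^2$. Let
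$N_1,\dots,N_r$ be the normalizers of representatives for the conjugacy classes
of subgroups of order $p$, and suppose that these are finite. Then restriction
gives isomorphisms $H^q(\pi;M)_{(p)}\cong\oplus H^q(N_j;M)_{(p)}$, for all $M$
and all $q\geq2$. The inclusions induce an isomorphism
$\oplus H_3(N_j)_{(p)}\cong H_3(\pi)_{(p)}$ and a $p$-equivalence
$\alpha:\oplus I(N_j)\up\to I(\pi)$.
\end{lemma}

\begin{proof}
Suppose that $A$ is a module such that $H^q(P;A)=0$ for all $q\geq1$ and all
finite $p$-subgroups $P$. Then $H^q(\pi;A)_{(p)}=0$ for $q\geq2$, by transfer
and the Mayer-Vietoris sequence for a graph of finite groups. If $r=0$ this
applies to every module, and gives the first assertion.

Otherwise let $S$ be the $\pi$-set of subgroups of order $p$, and let $K$ be the
kernel of the augmentation $\Z[S]\to\Z$. A nontrivial finite $p$-subgroup $P$
has just one subgroup of order $p$. This is the only point of $S$ fixed by $P$,
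for if $P$ normalizes $C\in S$ then $PC$ is again a finite $p$-group. Applying
this to the subgroups of $P$, we see that $P$ acts freely on the rest of $S$,
and so $K$ is free over $\Z[P]$. Taking $A=Hom_\Z(K,M)$ we get
$Ext^q_{\Z[\pi]}(K,M)_{(p)}=0$ for $q\geq2$. Since $\Z[S]=\oplus\Z[\pi/N_j]$,
the first assertion holds for $q\geq3$. It follows for $q=2$ by dimension
shifting, since the cohomology of $\pi$ and of the $N_j$ with free coefficients
vanishes in degrees 2 and 3.

The groups $H_3$ and $H_4$ of a virtually free group are finite, so $H^4(-;\Z)$
is naturally dual to $H_3$. This gives the second assertion. By (\ref{rep}) and
the case $q=2$, the map $\alpha$ induces isomorphisms
$[I(\pi),M]_{(p)}\cong[\oplus I(N_j)\up,M]_{(p)}$ for all $M$. Hence it is a
$p$-equivalence, by Yoneda's Lemma.
\end{proof}

\begin{theorem}\label{criterion}
A virtually free group $\pi$ is the fundamental group of an orientable
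$PD_3$-complex if and only if
\begin{itemize}
\item[$(*)$] every finite subgroup has cohomological period dividing $4$, and
every subgroup of prime order has finite normalizer.
\end{itemize}
In this case $H_3(\pi)$ is the direct sum of the cyclic groups
$H_3(N_\pi(C))_{(|C|)}$, where $C$ runs over the subgroups of prime order, up to
conjugacy. A class is realized if and only if each of its components generates
the corresponding summand.
\end{theorem}

\begin{proof}
Under either hypothesis Lemma \ref{local} applies for every prime, by (D). Let
$\mu\in H_3(\pi)$, fix $p$, and write the $p$-primary part of $\mu$ as the sum
of the images of classes $\mu_j\in H_3(N_j)_{(p)}$. By (\ref{nat}),
\[
\nu(\mu)=\alpha\circ(\oplus\,\nu(\mu_j)\up)\circ\alpha^{tr}
\]
in the $p$-primary part of the stable category. Since $\alpha$ and $\alpha^{tr}$
are $p$-equivalences, $\nu(\mu)$ is a $p$-equivalence if and only if each
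$\nu(\mu_j)\up$ is one. Restriction to $N_j$ preserves projective modules, and
any map $h$ of $\Z[N_j]$-modules is a direct summand of the restriction of
$h\up$. Hence $\nu(\mu)$ is a $p$-equivalence if and only if each $\nu(\mu_j)$
is one.

Suppose that $(*)$ holds, and let $\lambda$ generate $H_3(N_j)$. Then
$\nu(\lambda)$ is an equivalence, by (B) and (C). As
$[I(N_j),I(N_j)]\cong\widehat H^0(N_j;\Z)$ is cyclic of order $|N_j|$, the map
$\nu(k\lambda)=k\nu(\lambda)$ is a $p$-equivalence if and only if $p\nmid k$.
Thus $\nu(\mu_j)$ is a $p$-equivalence if and only if $\mu_j$ generates
$H_3(N_j)_{(p)}$. With (B) this gives the description of the realized classes,
and shows that there are some.

Conversely, suppose that $\mu$ is realized. We must show that finite subgroups
have period dividing 4. (This is in \cite{Hi12}, but also follows quickly from
the above.) Dualizing a resolution for the finite group $N_j$ gives an exact
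sequence
\[
0\to\Z\to C_0^*\to C_1^*\to C_2^*\to J(N_j)\to0.
\]
Hence if $U\leq N_j$ then
\[
H^4(U;\Z)_{(p)}\cong\widehat H^1(U;J(N_j))_{(p)}
\cong\widehat H^1(U;I(N_j))_{(p)}\cong\widehat H^0(U;\Z)_{(p)}.
\]
Let $G$ be a finite subgroup of $\pi$ of order divisible by $p$. It has one
conjugacy class of subgroups $C$ of order $p$, and $U=N_G(C)$ contains a Sylow
$p$-subgroup of $G$ and is conjugate into some $N_j$. By Lemma \ref{local},
applied to $G$, the group $H^4(G;\Z)_{(p)}\cong H^4(U;\Z)_{(p)}$ is cyclic of
order the $p$-part of $|G|$. As this holds for all $p$, the group $H^4(G;\Z)$ is
cyclic of order $|G|$, and so $G$ has period dividing 4
\cite[Theorem VI.9.1]{Br82}.
\end{proof}

\section{The indecomposable groups}

Let $D_{2m}$ be the dihedral group of order $2m$. We shall use the word
``dihedral'' only when $m$ is odd and $m\geq3$. Let $T=SL(2,3)$ be the binary
tetrahedral group, with central involution $a$, and let $c\in T$ have order 3.
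Then $H=\gen{a,c}\cong Z/6Z$ is the normalizer of $\gen c$, and has index 4. If
$m>1$ and $(m,6)=1$ let
\[
W=\gen{H,b_0\mid b_0^m=1,\ ab_0a=b_0^{-1},\ cb_0=b_0c}\cong D_{2m}\times Z/3Z,
\]
and let $E_m=T*_HW$.

Let $G$ be either one of the groups $E_m$, or a finite group of period dividing
4 with an involution $a$. For odd integers $m_1,\dots,m_n\geq3$, where $n\geq0$,
let
\[
\pi(G;m_1,\dots,m_n)=
\gen{G,b_1,\dots,b_n\mid b_i^{m_i}=1,\ ab_ia=b_i^{-1},\ 1\leq i\leq n}.
\]
Let $G_0=G$ if $G$ is finite and $G_0=T$ if $G=E_m$. Let $B_i=\gen{b_i}$, where
the index $i=0$ is included only if $G=E_m$. The group just defined is the
fundamental group of a star-shaped tree of finite groups. The central vertex
group is $G_0$. The outer vertex groups are the groups
$\Delta_i=\gen{a,b_i}\cong D_{2m_i}$ with $i\geq1$, attached along $\gen a$,
together with $W$, attached along $H$, if $G=E_m$. Killing all the $B_i$ gives a
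retraction onto $G_0$.

\begin{lemma}\label{model}
The group $\pi=\pi(G;m_1,\dots,m_n)$ is indecomposable and satisfies $(*)$. Each
subgroup of prime order is conjugate into just one of the groups $G_0$, $B_i$.
If $U$ is one of these groups and $C\leq U$ has prime order $p$ then $U$ and
$N_\pi(C)$ have a Sylow $p$-subgroup in common.
\end{lemma}

\begin{proof}
If $\pi$ acts on a tree without inversions and with trivial edge stabilizers
then $a$ fixes just one vertex. This vertex is fixed by all the vertex groups,
since they are finite and contain $a$. Hence $\pi$ is indecomposable.

Every finite subgroup is conjugate into a vertex group, and so has period
dividing 4. If it has prime order it is conjugate into $G_0$ or some $B_i$.
The normalizer of $C$ preserves the subtree fixed by $C$ in the Bass-Serre tree.
If $C\leq B_i$ then $C$ is normal in the corresponding outer vertex group and
does not lie in the edge group. Hence it fixes only this vertex. It follows that
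$C$ is not conjugate into $G_0$ or another $B_j$, and that $N_\pi(C)$ is
$\Delta_i$ or $W$.

Suppose that $C\leq G_0$. If $p=2$ then $C$ fixes just one edge at each outer
vertex that it fixes. Hence it fixes only one central vertex, and
$N_\pi(C)=N_{G_0}(C)$. If $p$ is odd then $C$ fixes no edge, and again
$N_\pi(C)=N_{G_0}(C)$, unless $G=E_m$ and $p=3$. In this last case we may assume
that $C=\gen c$. It fixes just one edge at each central vertex that it fixes,
since an element of order 3 in $T$ has one fixed point in $T/H$. Hence it fixes
only one outer vertex, and $N_\pi(C)=W$. The assertion about Sylow subgroups is
clear in each case.
\end{proof}

For the converse we need to know which subgroups of prime order in a group of
period dividing 4 can fail to be normal.

\begin{lemma}\label{finite}
Let $V$ be a finite group of period dividing $4$, and let $C$ be a subgroup of
prime order $p$ which is not normal. Then either
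\begin{enumerate}[\rm(a)]
\item $p=2$, $V\cong D_{2m}\times Z/dZ$ with $m\geq3$ odd and $(d,2m)=1$, and
$N_V(C)\cong Z/2dZ$; or
\item $p=3$, $V\cong T\times Z/dZ$ with $(d,6)=1$, and $N_V(C)\cong Z/6dZ$; or
\item $p$ is odd and $4$ divides $|N_V(C)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the classification of such groups (see \cite{Mi57} and \cite[\S1]{Hi17}), $V$
has a cyclic normal subgroup $R$ of odd order such that each element of $V$ acts
on each Sylow subgroup of $R$ as $\pm1$, and $V/R$ is a cyclic or quaternionic
2-group, $T$, or the binary octahedral or icosahedral group.

Let $p=2$. If 4 divides $|V|$ then the generator of $C$ is a square, and so
centralizes $R$. Its image in $V/R$ is central, so $R\times C$ is normal, and
hence so is $C$. Therefore $V=R\rtimes C$, which gives (a).

Let $p$ be odd. Then $p$ does not divide $|R|$, since all subgroups of order $p$
are conjugate. Hence $N_V(C)$ maps onto the normalizer of the image of $C$ in
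$V/R$, by the Frattini argument. In the octahedral and icosahedral cases this
normalizer has order 12 or 20, which gives (c). If $V/R\cong T$ then $p=3$, the
order of $R$ is prime to 6, and $T$ acts trivially on $R$, as it has no subgroup
of index 2. This gives (b).
\end{proof}

The proof of necessity in the next theorem refines that of \cite[\S5]{Hi12}.

\begin{theorem}\label{groups}
An indecomposable virtually free group is the fundamental group of an orientable
$PD_3$-complex if and only if it is infinite cyclic, cyclic of odd order or one
of the groups $\pi(G;m_1,\dots,m_n)$.
\end{theorem}

\begin{proof}
These groups all occur, by Theorem \ref{criterion} and Lemma \ref{model}.
Suppose that $\pi$ is indecomposable and satisfies $(*)$. Groups of odd order
and period dividing 4 are cyclic, so we may assume that $\pi$ is infinite and is
not $\Z$. Let $\Upsilon$ be the Bass-Serre tree of a reduced finite graph of
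finite groups for $\pi$, and let $\pi_x$ be the stabilizer of a vertex or edge
$x$. The edge stabilizers are nontrivial, since $\pi$ is indecomposable. They
are proper subgroups of the adjacent vertex stabilizers, for otherwise there
would be a loop whose stable letter normalizes its edge group, contrary to
$(*)$.

Let $e$ be an edge with vertices $v$ and $w$, and let $C\leq\pi_e$ have prime
order. If $g\in\pi_v\setminus\pi_e$ and $h\in\pi_w\setminus\pi_e$ then $g$ and
$h$ have disjoint fixed subtrees, so $gh$ has infinite order. Therefore
\begin{equation}\label{edge}
N_{\pi_v}(C)\leq\pi_e\quad\text{or}\quad N_{\pi_w}(C)\leq\pi_e.
\end{equation}
In particular, $\pi_e$ has even order, by Lemma \ref{finite}.

Let $a\in\pi$ be an involution and let $\Upsilon^a$ be its fixed subtree. Its
centralizer $Z$ is finite, and so fixes a vertex $v_0$. Every vertex or edge
stabilizer has exactly one conjugacy class of involutions. Hence each edge at a
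vertex $v$ of $\Upsilon^a$ has a $\pi_v$-translate in $\Upsilon^a$, and cells of
$\Upsilon^a$ in the same $\pi$-orbit are in the same $Z$-orbit. Thus
$Z\backslash\Upsilon^a=\pi\backslash\Upsilon$. This graph is a tree, since $Z$
fixes $v_0$, and so it lifts to a subtree $\Theta\subseteq\Upsilon^a$ containing
$v_0$. Then $\pi$ is the fundamental group of the tree of stabilizers on
$\Theta$, and these all contain $a$.

Let $e$ be an edge of $\Theta$ with vertices $v$ and $w$, where $w$ is the
further from $v_0$. Then $Z\cap\pi_w$ fixes $v_0$ and $w$, and so lies in
$\pi_e$. Hence $a$ is not central in $\pi_w$, so
$\pi_w\cong D_{2m}\times Z/dZ$ and $Z\cap\pi_w\cong Z/2dZ$. In particular, 4
does not divide $|\pi_e|$. If $\pi_e=\gen a$ then $d=1$ and $\pi_w$ is dihedral.

Otherwise let $C\leq\pi_e$ have odd prime order $p$. It is normal in $\pi_w$, so
$N_{\pi_v}(C)\leq\pi_e$, by (\ref{edge}). By Lemma \ref{finite} we have $p=3$
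and $\pi_v\cong T\times Z/d'Z$, where $(d',6)=1$ and $6d'$ divides $|\pi_e|$. As
this applies to each odd prime divisor of $|\pi_e|$, we get $d'=1$. Hence
$\pi_v\cong T$ and $\pi_e\cong Z/6Z$, so $\pi_e=Z\cap\pi_w$ and $d=3$. Moreover
$v=v_0$, since 4 divides $|\pi_v|$.

There is at most one edge of this second kind in $\Theta$. For the subgroups of
order 6 in $T$ are conjugate, so a second such edge would have a
$\pi_v$-translate $e'\not=e$ with $\pi_{e'}=\pi_e$. If $w'$ is the other vertex
of $e'$ then $\pi_w$ and $\pi_{w'}$ both normalize $C$. They have no common
fixed point, so they generate an infinite group, contrary to $(*)$.

Thus $\pi\cong\pi(G;m_1,\dots,m_n)$, with $G=\pi_{v_0}$ or $G\cong E_m$.
\end{proof}

We shall need one subgroup of $E_m$ later. Let $E^\circ$ be the preimage of $H$
under the retraction $E_m\to T$. There are two double cosets in
$H\backslash T/H$, and $H\cap gHg^{-1}=\gen a$ if $g\in T\setminus H$. Hence
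$E^\circ$ has one orbit of central vertices in the Bass-Serre tree of $E_m$,
with stabilizer $H$, and two orbits of outer vertices, with stabilizers $W$ and
$g\gen{a,b_0}g^{-1}$. Thus $E^\circ$ has index 4, and
\begin{equation}\label{sub}
E^\circ\cong W*_{Z/2Z}D_{2m}.
\end{equation}
(An arXiv version of \cite{Hi12} argues that $Z/6Z$ cannot occur, on the ground
that this subgroup would have four edge groups of order 6. That would need $H$
to be normal in $T$. The published paper leaves the question open.)

\section{The $PD_3$-complexes with these groups}

Let $\pi=\pi(G;m_1,\dots,m_n)$. Every $PD_3$-complex with this group is
orientable, since the only indecomposable non-orientable $PD_3$-complexes with
virtually free group are $S^1\widetilde\times S^2$ and $S^1\times RP^2$
\cite[\S7]{Hi12}. As
$\pi(D_{2k};m_1,\dots,m_n)\cong\pi(Z/2Z;k,m_1,\dots,m_n)$, we shall assume from
now on that $G$ is not dihedral.

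If $U$ is finite of period dividing 4 let $\Omega(U)$ be the set of generators
of $H_3(U)$, modulo the action of $Aut(U)$. The $j$th power map of $Z/kZ$ acts
on $H_3$ as multiplication by $j^2$. Hence if $k$ is odd
$|\Omega(Z/kZ)|=2^{\omega(k)}$, where $\omega(k)$ is the number of distinct
prime factors of $k$. Every automorphism of $T$ is induced by conjugation in the
binary octahedral subgroup of $S^3$, and so by an orientation-preserving
diffeomorphism of $S^3/T$. Hence $Aut(T)$ acts trivially on
$H_3(T)\cong Z/24Z$, and $|\Omega(T)|=8$. Let
$\Omega(E_m)=\Omega(T)\times\Omega(Z/mZ)$, and let $n_k$ be the number of
indices $i\geq1$ with $m_i=k$.

\begin{theorem}\label{types}
The inclusions induce an isomorphism
$H_3(G_0)\oplus\bigoplus_iH_3(B_i)\cong H_3(\pi)$, and a class is realized if
and only if each of its components is a generator. The oriented homotopy types
of $PD_3$-complexes with group $\pi$ correspond bijectively to the choices of an
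element of $\Omega(G)$ and, for each $k$, an unordered $n_k$-tuple of elements
of $\Omega(Z/kZ)$. Their number is
\[
|\Omega(G)|\prod_k\binom{n_k+2^{\omega(k)}-1}{n_k}.
\]
The unoriented homotopy types correspond to these choices modulo a simultaneous
change of sign. If $G=E_m$ there are half as many unoriented as oriented types.
\end{theorem}

\begin{proof}
Let $U$, $C$ and $p$ be as in Lemma \ref{model}, and let $P$ be a common Sylow
$p$-subgroup of $U$ and $N_\pi(C)$. The maps from $H_3(P)$ to $H_3(U)_{(p)}$ and
to $H_3(N_\pi(C))_{(p)}$ are surjections between groups of order $|P|$, and so
are isomorphisms. Since $U$ has just one conjugacy class of subgroups of order
$p$, the first sentence follows from Theorem \ref{criterion}.

By (A) it remains to find the image of $Aut(\pi)$ in $Aut(H_3(\pi))$. The vertex
groups represent the distinct conjugacy classes of maximal finite subgroups,
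except that $G_0$ is not maximal if $G_0=\gen a$ and $n>0$. Neither $G_0$ nor
$W$ is isomorphic to another vertex group, and all involutions in $\pi$ are
conjugate. Moreover the $B_i$ are the commutator subgroups of the outer vertex
groups. Hence, up to conjugacy, an automorphism preserves $G_0$ and $B_0$, and
permutes the $B_i$ with $i\geq1$. It therefore acts on $H_3(\pi)$ through
automorphisms of $G_0$ and of the $B_i$, and a permutation of the indices
$i\geq1$ which preserves the $m_i$.

All such actions occur. We may replace any $b_i$ by another generator of $B_i$,
and permute those of $b_1,\dots,b_n$ which have the same order. If $G$ is finite
then an automorphism of $G$ may be composed with an inner automorphism so as to
fix $a$, and then extended to $\pi$ by fixing the $b_i$. If $G=E_m$ then
$Aut(G_0)$ acts trivially on $H_3(G_0)$. This gives the bijection and the count.
Reversing the orientation changes the sign of $\mu$, and $-1$ acts freely on
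$\Omega(T)$.
\end{proof}

Thus there are $2^{\omega(m)+2}$ homotopy types with group $E_m$. The group
$\pi(Z/2Z;3,\dots,3)$ has $n+1$ oriented types, and $\lfloor n/2\rfloor+1$
unoriented types.

When $G=Z/2Z$ we can exhibit all the complexes. Write $m_i=2s_i+1$, and let $L$
be the 2-complex of the presentation
\[
\gen{a,b_1,\dots,b_n\mid a^2,\ ab_i^{s_i}ab_i^{-s_i-1},\ 1\leq i\leq n}
\]
for $\pi$. Let $e_0,\dots,e_n$ and $f_0,\dots,f_n$ be the corresponding bases of
$C_1(\widetilde L)$ and $C_2(\widetilde L)$. Given positive odd integers
$r_i=2t_i+1$ with $(r_i,m_i)=1$, let
\[
\theta_i=(b_i^{-1}-1)(1-ab_i^{s_i}),\qquad
v_i=1+(b_i+b_i^2+\dots+b_i^{t_i})(1+a),
\]
and
\[
\psi=(a-1)f_0+v_1\theta_1f_1+\dots+v_n\theta_nf_n.
\]
The diagonalization of $\partial_2$ used below is Hillman's
\cite{Hi04}, \cite[\S6]{Hi12}. The factors $v_i$ serve to vary the homotopy type.

\begin{theorem}\label{explicit}
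The chain $\psi$ is a cycle, and $Y(r_1,\dots,r_n)=L\cup_\psi e^3$ is a
$PD_3$-complex. Every $PD_3$-complex with group $\pi(Z/2Z;m_1,\dots,m_n)$ is
homotopy equivalent to one of these.
\end{theorem}

\begin{proof}
We omit the index $i$ when calculating in one dihedral group $\Delta=\gen{a,b}$.
Let $\sigma_k=1+b+\dots+b^{k-1}$ and $\delta=a\sigma_s-\sigma_{s+1}$. Then
\[
\delta(1+ab^s)=-(1+ab^s)\quad\text{and}\quad(1-ab^s)\delta=\sigma_m(a-1).
\]
The free differential calculus gives $\partial f_0=(a+1)e_0$ and
\[
\partial f_i=(1+ab_i^{s_i})e_0+\delta_ie_i=\delta_ie_i',
\quad\text{where}\quad e_i'=e_i-(1+ab_i^{s_i})e_0.
\]
Since $\theta_i\delta_i=0$, the chain $\psi$ is a cycle, and its coefficients
lie in $I(\pi)$. Let $\Pi=\Z[\pi]$. On passing to right modules the map in (B)
becomes
\[
\Psi:\Pi/(a+1)\Pi\oplus\bigoplus_{i=1}^n\Pi/\delta_i\Pi\to I(\pi),\qquad
(x_0,\dots,x_n)\mapsto(a-1)x_0+\sum v_i\theta_ix_i.
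\]

Suppose first that $n=1$. Then $I(\Delta)=(a-1)\Z[\Delta]\oplus I(B)$, as an
abelian group. Modulo the right ideal $(a-1)\Z[\Delta]$ the element $v$ is
congruent to the central element $u=b^{-t}+\dots+b^t=b^{-t}\sigma_r$, and so
\[
v\theta\equiv u\theta=\theta u\equiv(b^{-1}-1)(1+b^{s+1})u.
\]
Since $2$, $s+1$ and $r$ are prime to $m$, the last two factors are units modulo
$\sigma_m$. Hence this element generates $I(B)$, and $\Psi$ is onto. The domain
of $\Psi$ is $H^2(\widetilde L;\Z)$, which is free abelian of rank $2m-1$, since
$\widetilde L$ is a finite 1-connected 2-complex with Euler characteristic $2m$.
As $I(\Delta)$ has the same rank, $\Psi$ is an isomorphism.

For any amalgam $U*_AV$ the chain complex of the Bass-Serre tree gives an exact
sequence
\begin{equation}\label{mv}
0\to I(A)\up\to I(U)\up\oplus I(V)\up\to I(U*_AV)\to0.
\end{equation}
Hence for general $n$ the module $I(\pi)$ is the sum of the modules induced from
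the $I(\Delta_i)$, amalgamated along $(a-1)\Pi$. The domain of $\Psi$ is
likewise the sum of the modules induced from the domains for the $\Delta_i$,
amalgamated along $\Pi/(a+1)\Pi$. The map $\Psi$ is assembled from the
isomorphisms just found, which all restrict to the same isomorphism
$\Pi/(a+1)\Pi\cong(a-1)\Pi$. So $\Psi$ is an isomorphism, and
$Y=Y(r_1,\dots,r_n)$ is a $PD_3$-complex, by (B).

The retraction of $\pi$ onto $\Delta_i$ which kills the other $b_j$ is induced
by a retraction of $L$ onto the presentation complex for $\Delta_i$. It kills
$\theta_j$ for $j\not=i$. Since $v_i(a-1)=a-1$, it sends $\psi$ to
$v_i((a-1)f_0+\theta_if_i)$. As $\varepsilon(v_i)=r_i$, the image of $\mu(Y)$ in
$H_3(\Delta_i)=H_3(\gen a)\oplus H_3(B_i)$ is $r_i$ times a fixed generator.
Thus every class allowed by Theorem \ref{types} is $\mu(Y)$ for some choice of
the $r_i$.
\end{proof}

\section{Finite complexes}

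Let $h:M\to N$ be an equivalence of finitely presented modules over a group ring
$\Gamma$. Choose $u:F\to N$, with $F$ finitely generated and free, such that
$(h,u):M\oplus F\to N$ is onto. A surjective equivalence splits, and has
projective kernel. Let $\chi(h)\in\widetilde K_0(\Gamma)$ be the class of the
kernel of $(h,u)$. Enlarging $F$ adds a free summand to the kernel, so $\chi(h)$
does not depend on $u$. If $u$ is onto then any map in the stable class of $h$
has the form $h+uk$, and so gives an isomorphic kernel. Since the kernels of
split surjections add under composition, $\chi(h'h)=\chi(h')+\chi(h)$. Clearly
$\chi$ is additive for direct sums, commutes with induction and vanishes on
isomorphisms. The next lemma is a form of Turaev's criterion for realization by
a finite complex \cite{Tu90}.

\begin{lemma}\label{wall}
If $h$ is an isomorphism then $\chi(h^{tr})=0$, for any choice of finite free
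presentations. Hence if $\mu$ is realized then $\chi(\mu)=\chi(\nu(\mu))$ is
well defined. An oriented $PD_3$-complex $X$ is finite if and only if
$\chi(\mu(X))=0$.
\end{lemma}

\begin{proof}
Lift $h:M\to N$ to a map $F_*\to F'_*$ of presentations. Its cone
$F_1\to F_0\oplus F_1'\to F_0'$ has $H_0=0$, and $H_1$ is a finitely generated
quotient of $\mathrm{Ker}(F_1'\to F_0')$. We may kill $H_1$ by adding to $F_1$ a
finitely generated free summand which maps to 0 in $F_0$. This adds a free
summand to $M^{tr}$, and does not change $\chi(h^{tr})$. The cone is then chain
homotopy equivalent to a stably free module $R$ in degree 2. Dualizing gives an
exact sequence $0\to N^{tr}\to M^{tr}\to R^*\to0$, and so $\chi(h^{tr})=0$.

Let $U=\pi_1(X)$ and $\Gamma=\Z[U]$. By \cite{Wa65}, the chain complex of
$\widetilde X$ is equivalent to a complex $P\to C_2\to C_1\to\Gamma$ of finitely
generated modules, with $C_1$ and $C_2$ free and $P$ projective, and $X$ is
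finite if and only if $P$ is stably free. Let $1\otimes z$ represent $[X]$,
where $z\in P$, and define $e:P^*\to\Gamma$ by $e(\phi)=\overline{\phi(z)}$. By
Poincar\'e duality $J(U)$ embeds in $P^*$ as the kernel of the surjection
$\varepsilon e:P^*\to\Z$. The restriction of $e$ to $J(U)$ is $\nu(\mu(X))$.
Hence there is an exact sequence
\[
0\to J(U)\to P^*\oplus I(U)\to\Gamma\to0,
\]
and $\nu(\mu(X))$ is the first map followed by the projection to $I(U)$. Thus
$\chi(\mu(X))=[P^*]$.
\end{proof}

\begin{lemma}\label{sum}
Let $\pi=U*_AV$, with $U$ and $V$ virtually free and $A$ finite, and let
$\mu_U\in H_3(U)$, $\mu_V\in H_3(V)$ and $\lambda\in H_3(A)$ be realized.
Suppose that the primes dividing $|A|$ are partitioned into sets $\Sigma_U$ and
$\Sigma_V$, such that if $p\in\Sigma_U$ the natural map
$\Z[U]\otimes_{\Z[A]}I(A)\to I(U)$ is a $p$-equivalence and $\mu_U$ has the same
$p$-primary part as the image of $\lambda$, and likewise for $V$. Then
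$\mu=\mu_U+\mu_V-\lambda\in H_3(\pi)$ is realized, and
\[
\chi(\mu)=\chi(\mu_U)\up+\chi(\mu_V)\up-\chi(\lambda)\up.
\]
\end{lemma}

\begin{proof}
Let $S=I(U)\up\oplus I(V)\up$, and write the maps in (\ref{mv}) as
$\beta=(\beta_U,-\beta_V)$ and $\alpha=(\alpha_U,\alpha_V)$, so that
$\alpha_U\beta_U=\alpha_V\beta_V=\alpha_A$. Define $\rho\in[S,I(A)\up]$ and
$\gamma\in[I(A)\up,I(\pi)]$ by giving their primary parts:
\[
\rho=(\beta_U^{-1},0),\ \gamma=-\alpha_A\ \text{ at }p\in\Sigma_U;\qquad
\rho=(0,-\beta_V^{-1}),\ \gamma=\alpha_A\ \text{ at }p\in\Sigma_V.
\]
At all other primes $I(A)\up$ is zero in the stable category. Choose
homomorphisms representing $\rho$ and $\gamma$. Then $\rho\beta-1$ factors
through a free module $F$. Every map $I(A)\up\to F$ extends over $S$, since
$Ext^1_{\Z[\pi]}(I(\pi),F)=H^2(\pi;F)=0$. Hence we may assume that
$\rho\beta=1$. Then $(\alpha,\rho):S\to I(\pi)\oplus I(A)\up$ is an isomorphism,
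and therefore so is $\Phi=(\alpha+\gamma\rho,\rho)$.

We claim that, in the stable category,
\[
\Phi\circ(\nu(\mu_U)\up\oplus\nu(\mu_V)\up)\circ\Phi^{tr}
=\nu(\mu)\oplus\nu(\lambda)\up.
\]
At primes not dividing $|A|$ this follows from (\ref{nat}). At $p\in\Sigma_V$ we
have $\Phi=\alpha_U\oplus(-\beta_V^{-1})$, while (\ref{nat}) gives
$\nu(\mu)=\alpha_U\circ\nu(\mu_U)\up\circ\alpha_U^{tr}$ and
$\nu(\mu_V)\up=\beta_V\circ\nu(\lambda)\up\circ\beta_V^{tr}$. The same argument,
with $U$ and $V$ interchanged, applies at $p\in\Sigma_U$. This proves the claim.
Hence $\nu(\mu)$ is an equivalence, and the formula follows since
$\chi(\Phi)=\chi(\Phi^{tr})=0$.
\end{proof}

Let $X$ be an oriented $PD_3$-complex with group $\pi=\pi(G;m_1,\dots,m_n)$, and
let $\kappa\in H_3(G_0)$ and $\mu_i\in H_3(B_i)$ be the components of $\mu(X)$.
Let $X_0$ be the complex with finite group $G_0$ which realizes $\kappa$. If
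$G=E_m$ let $\lambda$ be the generator of $H_3(H)$ whose image in $H_3(T)$ has
the same 3-primary part as $\kappa$, and let $X_W$ be the complex which realizes
the generator $\mu_W=\lambda+\mu_0$ of $H_3(W)=H_3(H)\oplus H_3(B_0)$.

\begin{theorem}\label{finiteness}
If $G$ is finite then $X$ is finite if and only if $X_0$ is finite. If $G=E_m$
then $X$ is finite if and only if $X_0$ and $X_W$ are both finite.
\end{theorem}

\begin{proof}
The subgroup $\gen a$ is its own normalizer in $\Delta_i$. By Lemma \ref{local}
we may therefore apply Lemma \ref{sum} with $V=\Delta_i$, $A=\gen a$ and
$\Sigma_V=\{2\}$, for $i=1,\dots,n$ in turn. All $PD_3$-complexes with group
$\Delta_i$ or $\gen a$ are finite, by Theorem \ref{explicit}. Hence
$\chi(\mu(X))$ is induced from $\chi(\mu_G)$, where $\mu_G=\kappa$ if $G$ is
finite and $\mu_G=\kappa+\mu_0$ if $G=E_m$. Since $G$ is a retract of $\pi$,
induction from $G$ is injective on $\widetilde K_0$. This settles the first
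case.

Let $G=E_m$. Since $H=N_T(\gen c)=N_W(\gen a)$, Lemma \ref{sum} applies to
$T*_HW$, with $\Sigma_T=\{3\}$ and $\Sigma_W=\{2\}$. The groups
$\widetilde K_0(\Z[Z/2Z])$ and $\widetilde K_0(\Z[Z/6Z])$ are trivial
\cite[\S50]{CR87}, and so
\[
\chi(\mu_G)=\chi(\kappa)\up+\chi(\mu_W)\up.
\]
Thus $X$ is finite if $X_0$ and $X_W$ are. Conversely, suppose that
$\chi(\mu_G)=0$. The retraction onto $T$ maps $W$ onto $H$, and so kills the
second term. Hence $\chi(\kappa)=0$ and $\chi(\mu_W)\up=0$. Restrict the latter
class to the subgroup $E^\circ\cong W*_{Z/2Z}D_{2m}$ of (\ref{sub}). By Mackey's
formula we get the sum of the class induced from $\chi(\mu_W)$ and a class
induced from the factor $D_{2m}$. The retraction of $E^\circ$ onto $W$ which
maps this factor onto $Z/2Z$ sends the sum to $\chi(\mu_W)$. Hence
$\chi(\mu_W)=0$.
\end{proof}

\begin{corollary}
Each group $\pi(E_m;m_1,\dots,m_n)$ is the fundamental group of a finite
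$PD_3$-complex, and also of one which is not finite.
\end{corollary}

\begin{proof}
We first check that there is a finite $PD_3$-complex with group $W$. The product
of the binary dihedral group of order $4m$ with $Z/3Z$ acts freely on $S^3$, by
left and right multiplication. Hence $W$ acts freely on $RP^3$, which gives a
finite free $\Z[W]$-complex $C_*$ with homology $\Z$, $Z/2Z$, $0$, $\Z$. The
element $g=b_0c$ generates a subgroup of odd order and index 2 in $W$. Hence
right multiplication by $1+g$ on $\Z[W]$ is injective, and gives a free
resolution $R_*$, of length 1, of $M=\mathbb{F}_2[W/\gen g]$. This module is an
extension of $Z/2Z$ by $Z/2Z$.

The surjection $M\to H_1(C_*)$ is induced by a chain map $R_{*-1}\to C_*$, whose
cone $C_*'$ has homology $\Z$, $0$, $Z/2Z$, $\Z$. Repeating this step in degree
2 gives a finite free complex $C_*''$ whose only nonzero homology modules are
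$H_0=\Z$ and $H_3=N$, where $0\to\Z\to N\to Z/2Z\to0$ is exact. Cup product with
its $k$-invariant gives isomorphisms
$\widehat H^q(U;\Z)\cong\widehat H^{q+4}(U;N)$, for all $U\leq W$. In particular,
$H^5(\gen a;N)=0$. If $N$ had torsion it would be $\Z\oplus Z/2Z$ as a module,
contradicting this. Hence $N\cong\Z$, with trivial action, and the $k$-invariant
generates $H^4(W;\Z)$. By (C) there is a $PD_3$-complex with this $k$-invariant.
Its equivariant chain complex is equivalent to $C_*''$, and so it is finite.

Let $\kappa=\mu(S^3/T)$. The group $H_3(\gen c)$ has only two generators, so we
may orient the complex just found so that its class is $\lambda+\mu_0$, with
$\lambda$ determined by $\kappa$ as above and $\mu_0$ a generator of $H_3(B_0)$.
Choose any generators $\mu_1,\dots,\mu_n$. There is a $PD_3$-complex with these
components, by Theorem \ref{types}, and it is finite, by Theorem
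\ref{finiteness}.

Now take $\kappa=5\mu(S^3/T)$ instead. The covering space of $X_0$ with group
the quaternion group $Q(8)$ has $k$-invariant 5 times that of $S^3/Q(8)$. Its
finiteness obstruction is, up to sign, the class of the ideal of $\Z[Q(8)]$
generated by 5 and the norm element \cite{Sw60}, and this ideal is not stably
free \cite{Ma71}, \cite[\S53]{CR87}. Hence $X_0$ is not finite, and so neither
is $X$.
\end{proof}

With the theorems of Turaev and Crisp, Theorems \ref{groups} and \ref{types}
classify all indecomposable orientable $PD_3$-complexes which are not
aspherical. The arguments depend on torsion in the fundamental group, and say
nothing about the aspherical case, for which see \cite{Hi16} and \cite{Hi20}.

\end{document}
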